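\documentclass{amsart}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{fact}{Fact}
\newtheorem*{restated}{Theorem \ref{thm:main}}

\newcommand{\Ord}{\mathrm{Ord}}
\newcommand{\IKP}{\mathrm{IKP}}
\DeclareMathOperator{\Max}{Max}
\DeclareMathOperator{\dd}{def}

\title{Maximal elements of ordinals in intuitionistic set theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 03E70; Secondary: 03E10, 03F55}

\begin{document}

\begin{abstract}
  A classical ordinal has at most one maximal element, but an intuitionistic
  ordinal may have many. We show that if there are two incomparable ordinals,
  then every set can be obtained from a single ordinal by a Mostowski-style
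  collapse along maximal elements. This gives a short proof of Wang's theorem
  that, over $\IKP$ with two incomparable ordinals, $\Ord \subseteq L$ is
  equivalent to $V = L$. The proof is built on one recursion and one set
  induction, and needs no ordinal addition.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to give a simple proof of a theorem of Wang about
the intuitionistic constructible universe. The class $L$ was developed over
$\mathrm{IZF}$ by Lubarsky \cite{lubarsky93} and over intuitionistic
Kripke--Platek set theory $\IKP$ by Matthews and Rathjen \cite{mr24}. Their work
left open whether every ordinal is constructible, since the usual proof depends
on the ordinals being linearly ordered.

Here an \emph{ordinal} is a transitive set whose elements are transitive, and
$\alpha^+$ stands for $\alpha \cup \{\alpha\}$. Following \cite{wang25}, ordinals
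$\alpha$ and $\beta$ are called \emph{incomparable}, written
$\alpha \perp \beta$, if
\[\alpha \notin \beta^+ \land \beta \notin \alpha^+.\]
Such a pair is consistent with $\mathrm{IZF}$, provided that $\mathrm{IZF}$ is
consistent \cite[Proposition 1]{wang25}. In its presence, $L$ cannot contain all
ordinals without containing all sets \cite[Theorem 2]{wang25}:

\begin{theorem}[$\IKP$; Wang]
  \label{thm:main}
  If some ordinals $\alpha, \beta$ satisfy $\alpha \perp \beta$, then each of
  these statements implies the other:
  \begin{itemize}
    \item $\Ord \subseteq L$,
    \item $V = L$.
  \end{itemize}
\end{theorem}

The only earlier proof known to us is the original one. It proves cancellation
and incomparability laws for ordinal addition, and derives a pairing function on
ordinals. With these it carries antichains through powersets and indexed unions,
and iterates along a hierarchy on the transitive closure of a set. It then shows
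that the codes built for different sets agree, and recovers each set by
separation in $L$ in a further induction.

We shall work in the opposite direction and define a map \emph{from} the
ordinals \emph{onto} $V$. A set may then have many codes, and we can alter a
code without changing its value. This freedom lets us turn any set of codes into
an antichain just by taking the union of each code with one common ordinal. No
addition, pairing function, hierarchy or agreement between codes is needed, and
only the decoding has to be performed in $L$.

Several ingredients come from earlier work. That arbitrary sets can be coded by
ordinals was asserted by Lubarsky \cite[section 6]{lubarsky23}, as reported in
\cite{wang25}. Storing an antichain as the union of the successors of its members
is Wang's idea \cite[Proposition 9]{wang25}, and a union with a common ordinal
already appears, combined with addition, in \cite[Proposition 8]{wang25}. Our
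decoding is a variant of Mostowski's collapse. Wang also decodes by a collapse
inside $L$ in \cite[section 3]{wang26czf}, where every set is assumed subcountable
and a strongly incomparable $\omega$-sequence of ordinals is given; see
\cite{wang26plump} for related codings by plump ordinals. Finally,
Lemma~\ref{lem:large} adapts the diagonal argument of Russell and Burali-Forti.

\section{Constructing codes}

We reason in $\IKP$, the intuitionistic theory with extensionality, empty set,
pairing, union, strong infinity, set induction, $\Delta_0$-separation and
$\Delta_0$-collection. The $\Sigma$-formulae are generated from the
$\Delta_0$-formulae by $\land$, $\lor$, bounded quantifiers and $\exists$. We use
two standard consequences of these axioms (see \cite[chapter 19]{ar10} or
\cite[section 2]{mr24}), both of which allow parameters:
\begin{itemize}
  \item \emph{Strong $\Sigma$-collection.} If $\psi$ is a $\Sigma$-formula and
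    $\forall y \in x \ \exists z \ \psi(y, z)$, then some set $s$ satisfies both
    $\forall y \in x \ \exists z \in s \ \psi(y, z)$ and
    $\forall z \in s \ \exists y \in x \ \psi(y, z)$.
  \item \emph{$\Sigma$-recursion.} For each total $\Sigma$-definable class
    function $G$, there is a total $\Sigma$-definable class function $F$ with
    $F(u) = G(u, F|_u)$ for all $u$.
\end{itemize}

Directly from the definition, $\Ord$ is a $\Delta_0$-class closed under taking
elements, transitive subsets, successors and unions of sets, and
$\bigcup (\xi^+) = \xi$ for every ordinal $\xi$. Also $x \notin x$ for every $x$,
by set induction: if $x \in x$, then the inductive hypothesis applies to $x$
itself.

The set of \emph{maximal} elements of a set $u$ is
\[\Max(u) = \left\{v \in u : v \notin \textstyle\bigcup u\right\}.\]
Classically, the only ordinal in which $\beta$ is maximal is $\beta^+$. We use
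incomparability just once, to show that such ordinals can instead escape any
bound:

\begin{lemma}
  \label{lem:large}
  Let $\alpha \perp \beta$ be ordinals. For every ordinal $\kappa$ there is an
  ordinal $\mu$ such that $\beta \in \Max(\mu)$ and $\neg (\mu \subseteq \kappa)$.
\end{lemma}

\begin{proof}
  Put
  \begin{equation}
    \label{eq:mu}
    \rho = \left\{\xi \in \kappa \cup \alpha^+ : \beta \notin \xi^+\right\},
    \qquad \mu = \beta^+ \cup \rho^+.
  \end{equation}
  If $\eta \in \xi \in \rho$, then $\eta \in \kappa \cup \alpha^+$ and
  $\eta^+ \subseteq \xi^+$, so $\eta \in \rho$. Thus $\rho$ is a transitive subset
  of an ordinal, and so $\rho$ and $\mu$ are ordinals.

  We have $\beta \notin \rho$ because $\beta \in \beta^+$. Hence
  $\beta \notin \beta \cup \rho = \bigcup \mu$, which gives
  $\beta \in \Max(\mu)$.

  From $\alpha \perp \beta$ we get $\alpha \in \rho$ and $\alpha \notin \beta$, so
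  $\beta \neq \rho$. Together with $\beta \notin \rho$, this says
  $\beta \notin \rho^+$. Now $\mu \subseteq \kappa$ would give $\rho \in \kappa$,
  and then $\rho \in \rho$ by \eqref{eq:mu}, which is impossible.
\end{proof}

We define the decoding map, with a parameter $\beta$, by
\begin{equation}
  \label{eq:decode}
  D_\beta(u) = \left\{D_\beta(v) : v \in \Max(u) \land \beta \in v\right\}.
\end{equation}
The right-hand side is the image under $D_\beta|_u$ of a $\Delta_0$-definable
subset of $u$. By $\Sigma$-recursion, $D_\beta(u)$ is therefore a total
$\Sigma$-definable function of arbitrary sets $\beta$ and $u$. It ignores the
ordinals supplied by Lemma~\ref{lem:large}:

\begin{lemma}
  \label{lem:pad}
  If $\delta, \mu$ are ordinals and $\beta \in \Max(\mu)$, then
  $D_\beta(\delta \cup \mu) = D_\beta(\delta)$.
\end{lemma}

\begin{proof}
  Consider any $v$ with $\beta \in v$. As $\beta$ is maximal in $\mu$, we have
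  $v \notin \mu$, and hence also $v \notin \bigcup \mu$ since $\mu$ is transitive.
  Therefore
  \[v \in \delta \cup \mu \leftrightarrow v \in \delta
    \qquad \text{and} \qquad
    v \in \textstyle\bigcup (\delta \cup \mu) \leftrightarrow
    v \in \bigcup \delta.\]
  So $v \in \Max(\delta \cup \mu) \leftrightarrow v \in \Max(\delta)$, and the
  claim follows from \eqref{eq:decode}.
\end{proof}

\begin{proposition}
  \label{prop:onto}
  Let $\alpha \perp \beta$ be ordinals. For every set $x$ there is an ordinal
  $\gamma$ with $D_\beta(\gamma) = x$.
\end{proposition}

\begin{proof}
  We argue by set induction on $x$. The inductive hypothesis and strong
  $\Sigma$-collection give a set $s \subseteq \Ord$ with
  $x = \{D_\beta(\delta) : \delta \in s\}$. Take $\mu$ from
  Lemma~\ref{lem:large} for $\kappa = \bigcup s$, and form the ordinal
  \[\gamma = \bigcup_{\delta \in s} (\delta \cup \mu)^+.\]
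  We claim that
  \begin{equation}
    \label{eq:max}
    \Max(\gamma) = \{\delta \cup \mu : \delta \in s\}.
  \end{equation}

  If $v \in \Max(\gamma)$, then $v \in \delta \cup \mu$ or $v = \delta \cup \mu$
  for some $\delta \in s$. The first case contradicts maximality, as
  $\delta \cup \mu \in \gamma$, so the second holds.

  Conversely, let $v = \delta \cup \mu$ with $\delta \in s$, so that
  $v \in \gamma$. We have $v \notin \kappa$, since $v \in \kappa$ would give
  $\mu \subseteq v \subseteq \kappa$. We also have $v \notin \mu$, since
  $v \in \mu$ would give $v \in v$. But
  \[\bigcup \gamma = \bigcup_{\varepsilon \in s} (\varepsilon \cup \mu)
    \subseteq \kappa \cup \mu,\]
  so $v \in \Max(\gamma)$. This proves \eqref{eq:max}.

  Each $\delta \cup \mu$ has $\beta$ as an element. Thus \eqref{eq:decode},
  \eqref{eq:max} and Lemma~\ref{lem:pad} yield
  \[D_\beta(\gamma) = \{D_\beta(\delta \cup \mu) : \delta \in s\}
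    = \{D_\beta(\delta) : \delta \in s\} = x. \qedhere\]
\end{proof}

\section{Decoding inside \texorpdfstring{$L$}{L}}

As usual, $L = \bigcup_{\xi \in \Ord} L_\xi$ with
$L_\xi = \bigcup_{\eta \in \xi} \dd(L_\eta)$, where $\dd(A)$ is the set of subsets
of $A$ definable with parameters over $\langle A; \in \rangle$. All we need to
know about $L$ is the following basic result, on which Wang's proof relies as
well; see \cite[section 5, in particular Theorem 5.7]{mr24}.

\begin{fact}
  $\IKP$ proves that $L$ is transitive, and proves the relativisation to $L$ of
  each of its own axioms.
\end{fact}

\begin{restated}[$\IKP$; Wang]
  If some ordinals $\alpha, \beta$ satisfy $\alpha \perp \beta$, then each of
  these statements implies the other:
  \begin{itemize}
    \item $\Ord \subseteq L$,
    \item $V = L$.
  \end{itemize}
\end{restated}

\begin{proof}
  Clearly $V = L$ implies $\Ord \subseteq L$. Suppose that $\Ord \subseteq L$,
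  and let $x$ be any set. By Proposition~\ref{prop:onto}, $x = D_\beta(\gamma)$ for
  some ordinal $\gamma$, and by assumption $\beta, \gamma \in L$.

  Let $\varphi(b, u, z)$ be the $\Sigma$-formula defining $D_b(u) = z$. Since
  $\IKP$ proves $\forall b, u \ \exists z \ \varphi(b, u, z)$, the Fact gives some
  $z \in L$ with $\varphi^L(\beta, \gamma, z)$. As $\Sigma$-formulae persist
  upwards from transitive classes, $\varphi(\beta, \gamma, z)$ holds in $V$. Hence
  $x = D_\beta(\gamma) = z \in L$.
\end{proof}

\section{A closing remark}

The proof of Theorem~\ref{thm:main} required no canonical choice of codes.
However, \cite{wang25} also provides a $\Sigma$-definable bijection from any set
to an antichain of ordinals, and our construction is explicit enough to recover
this too.

\begin{corollary}[$\IKP$]
  Let $\alpha \perp \beta$ be ordinals. For every set $x$ there is a function
  $f_x : x \rightarrow \Ord$, uniformly $\Sigma$-definable from $\alpha$, $\beta$
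  and $x$, such that
  \[\forall y, z \in x \ \bigl(f_x(y) \notin f_x(z) \land
    (f_x(y) = f_x(z) \rightarrow y = z)\bigr).\]
\end{corollary}

\begin{proof}
  By $\Sigma$-recursion, define
  \[C(x) = \bigcup_{y \in x} \left(C(y) \cup \mu_x\right)^+,\]
  where $\mu_x$ is the set $\mu$ given by \eqref{eq:mu} for
  $\kappa = \bigcup_{y \in x} C(y)$. The induction in
  Proposition~\ref{prop:onto}, with $s = \{C(y) : y \in x\}$, shows that $C(x)$ is
  an ordinal and $D_\beta(C(x)) = x$. For $y \in x$, put
  $f_x(y) = C(y) \cup \mu_x$. By \eqref{eq:max}, all values of $f_x$ are maximal
  elements of $C(x)$, so none is an element of another. By Lemma~\ref{lem:pad},
  $D_\beta(f_x(y)) = y$, so $f_x$ is injective.
\end{proof}

\begin{thebibliography}{9}

\bibitem{ar10}
P.~Aczel and M.~Rathjen, \emph{Constructive set theory}, book draft, 2010.
\url{https://michrathjen.github.io/book.pdf}.

\bibitem{lubarsky93}
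R.~S. Lubarsky, \emph{Intuitionistic $L$}, Logical Methods: In Honor of Anil
Nerode's Sixtieth Birthday, Birkh\"auser, 1993, pp.~555--571.

\bibitem{lubarsky23}
R.~S. Lubarsky, \emph{Inner and outer models for constructive set theories},
Handbook of Constructive Mathematics, Cambridge University Press, 2023.

\bibitem{mr24}
R.~Matthews and M.~Rathjen, \emph{Constructing the constructible universe
constructively}, Annals of Pure and Applied Logic \textbf{175} (2024).
arXiv:2206.08283.

\bibitem{wang25}
S.~Wang, \emph{Antichain of ordinals in intuitionistic set theory}, 2025.
arXiv:2510.18859.

\bibitem{wang26czf}
S.~Wang, \emph{An equiconsistency proof for $\mathrm{CZF} + V = L$}, 2026.
arXiv:2602.13917.

\bibitem{wang26plump}
S.~Wang, \emph{Some notes on plump ordinals}, 2026. arXiv:2601.23070.

\end{thebibliography}

\end{document}
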